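\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\hQ}{\widehat{\mathcal Q}}
\newcommand{\opt}{\widehat{\mathcal Q}^{*}_p}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\dcut}{\delta_\square}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
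\newcommand{\bI}{\mathbf I}
\newcommand{\bJ}{\mathbf J}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Hereditary properties and rates of convergence]{Hereditary properties, relative entropy and rates of convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The probability that $G(n,p)$ has a hereditary property is $2^{-c\binom n2+o(n^2)}$, where $c$ is the least relative entropy of a graph limit of the property. For $p=1/2$ the error term is known to be $O(n^{2-\eps})$. We determine all $p$ for which this holds for every hereditary property. They form an interval $(0.3147\ldots,0.6852\ldots)$ with two explicit sequences removed. For every other $p$ the convergence can be arbitrarily slow.

We also determine all $p$ for which the conditioned random graph always approaches the optimal graphons at a polynomial rate, and we classify the optimal graphons for every $p\ne1/2$.
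\end{abstract}

\maketitle

\section{Introduction and results}

Graph limits turn the enumeration of a hereditary class into a variational problem. Hatami, Janson and Szegedy \cite[Theorems 1.5, 1.6 and 1.9]{HJS} proved that the growth rate of such a class is the largest entropy of its graph limits. They described the maximizers, and showed that a uniformly random member converges to the maximizer when this is unique. The growth rate itself was found by Alekseev \cite{Ale} and by Bollob\'as and Thomason \cite{BT97}. The sharpest general estimate is due to Alon, Balogh, Bollob\'as and Morris \cite{ABBM}: the number of labelled graphs of order $n$ in a class with colouring number $r$ is
\begin{equation}\label{abbm}
2^{(1-1/r)\binom n2+O(n^{2-\eps})}
\end{equation}
for some $\eps>0$ depending on the class.

Counting is the case $p=1/2$ of estimating the probability that $G(n,p)$ lies in the class. For general $p$, Bollob\'as and Thomason \cite{BT00} and Marchant and Thomason \cite{MT11} described the exponent up to $o(n^2)$. One might expect the error term in \eqref{abbm} to persist for all $p$. We show that it persists on an explicit set of $p$ and fails everywhere else, and we settle the corresponding question for the convergence of the random graph.

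\subsection{Preliminaries}
We use the language of graphons and the cut distance $\dcut$ as in \cite{HJS,Lov}. Logarithms are to base $2$, $h$ is the binary entropy, and $N:=\binom n2$. \emph{Hereditary classes are assumed to be infinite and to omit some graph.} For such a class $\cQ$, let $\cQ^L_n$ be the set of its members on the vertex set $[n]$, and let $\hQ$ be the compact set of its graph limits.

Fix $0<p<1$. For $w\in[0,1]$ and a graphon $W$, put
\[
I_p(w):=-w\log p-(1-w)\log(1-p)-h(w),\qquad I_p(W):=\iint I_p(W(x,y))\,dx\,dy .
\]
This \emph{relative entropy} is lower semicontinuous \cite{CV}, so we may define
\[
c_p(\cQ):=\min_{W\in\hQ}I_p(W),\qquad \opt:=\{W\in\hQ:I_p(W)=c_p(\cQ)\}.
\]
Let $P_n(\cQ):=\PP[G(n,p)\in\cQ]$, and let $G_n$ be $G(n,p)$ conditioned on lying in $\cQ$. Since $I_{1/2}=1-\Ent$, the case $p=1/2$ is the setting of \cite{HJS}, and $c_{1/2}(\cQ)=1/r$.

For every $p$, the large deviation principle of Chatterjee and Varadhan \cite{CV} and the easy Lemma~\ref{L:basic}(i) below give $\log P_n(\cQ)=-c_p(\cQ)N+o(n^2)$ and $\dcut(G_n,\opt)\to0$ in probability. They give no rates.

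\subsection{Rates of convergence}
The rates depend on $p$ through
\[
\la=\la(p):=\max\Bigl\{\frac{\log p}{\log(1-p)},\frac{\log(1-p)}{\log p}\Bigr\}-1 .
\]
For $m\ge2$ let $\beta_m$ be the largest root of $x^{m+1}=1+x+\dots+x^{m-1}$, and let $\alpha_m:=\beta_m^{1/2}+\beta_m^{-1/2}$. These numbers increase from $\alpha_2=2.0198\ldots$ to $\sqrt{2+\sqrt5}=2.0581\ldots$. Define
\[
\Lambda:=\{\alpha_2,\alpha_3,\dots\}\cup\Bigl[\sqrt{2+\sqrt5},\infty\Bigr).
\]

\begin{theorem}\label{T1}
Let $0<p<1$.
\begin{enumerate}
\item If $\la(p)\notin\Lambda$, then for every hereditary class $\cQ$ there is $\eps>0$ with
\[
P_n(\cQ)=2^{-c_p(\cQ)\binom n2+O(n^{2-\eps})}.
\]
\item If $\la(p)\in\Lambda$, then for every sequence $\omega_n\to0$ there is a hereditary class $\cQ$ such that, for all large $n$,
\[
P_n(\cQ)\ge2^{-(c_p(\cQ)-\omega_n)\binom n2}.
\]
\end{enumerate}
\end{theorem}

For the random graph itself, exactly two more values of $\la$ are exceptional.

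\begin{theorem}\label{T2}
Let $0<p<1$.
\begin{enumerate}
\item If $\la(p)\notin\Lambda\cup\{0,2\}$, then for every hereditary class $\cQ$ there is $\eps>0$ such that, for all large $n$,
\[
\PP\bigl[\dcut(G_n,\opt)>n^{-\eps}\bigr]\le2^{-n^{3/2}}.
\]
\item If $\la(p)\in\Lambda\cup\{0,2\}$, then for every sequence $\omega_n\to0$ there is a hereditary class $\cQ$ with
\[
\limsup_{n\to\infty}\PP\bigl[\dcut(G_n,\opt)>\omega_n\bigr]=1 .
\]
\end{enumerate}
\end{theorem}

\begin{remark}
Theorem~\ref{T1}(i) covers all $p\in[0.317,0.683]$, and part (ii) covers all $p\le0.314$ and $p\ge0.686$. In between, the answer changes infinitely often. The case $p=1/2$ is \eqref{abbm}, which our proof does not use. The additional exceptions in Theorem~\ref{T2} are $p=1/2$, the root $0.3176\ldots$ of $p=(1-p)^3$, and its reflection. We have not tried to optimize $\eps$.
\end{remark}

\subsection{Graphons of minimal relative entropy}
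At $p=1/2$, an optimal graphon consists of $r$ equal $\{0,1\}$-valued blocks, with the value $1/2$ between them \cite[Theorem 1.9]{HJS}. The next theorem is the counterpart for $p<1/2$; for $p>1/2$ take complements. We write $A_F$ for the adjacency matrix of $F$, and $\bI$ and $\bJ$ for the identity and all-ones matrices.

\begin{theorem}\label{T3}
Let $p<1/2$. A graph limit lies in $\opt$ for some hereditary class $\cQ$ if and only if it is represented by a graphon $W$ of the following form.

The interval $[0,1]$ is partitioned into $X_0,\dots,X_r$, where $0\le r<\infty$ and $X_0$ may be empty. Each $X_i$ contains disjoint sets $B_v$ of measures $x_v>0$, indexed by the vertices of a finite or countable, possibly null, graph $F_i$. We have $W=1$ on each $B_v\times B_v$; $W=p$ on $B_u\times B_v$ for $uv\in E(F_i)$ and on $X_i\times X_j$ for $i\ne j$; and $W=0$ elsewhere. Moreover, for some $g>0$:
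\begin{enumerate}
\item $F_0$ is finite, its sets $B_v$ cover $X_0$, and $\bJ+\la\bI-A_{F_0}$ is positive semidefinite and maps $(x_v)$ to $g\one$;
\item for $i\ge1$, the set $X_i$ has measure $g$, and $\sum_{u:uv\in E(F_i)}x_u=\la x_v$ for every vertex $v$ of $F_i$.
\end{enumerate}
In this case $c_p(\cQ)=-g\log(1-p)$.
\end{theorem}

Several ingredients of the proofs come from earlier work. Types, their quadratic programs and the passage to minimal types are from \cite{BT00,MT10,MT11}; in the theory of edit distance, types are called coloured regularity graphs. In that theory Martin and Riasanovsky \cite{MR} used eigenvalues to restrict minimal types, and Cox, Martin and McGinnis \cite{CMM} used grey paths to find exceptional behaviour at the parameter corresponding to $\la=2$. The set $\Lambda$ enters through theorems of Hoffman \cite{Hof} and of Jiang and Polyanskii \cite{JP}. The clique argument in Lemma~\ref{L:peel} adapts one used for equiangular lines \cite{BDKS,JP}. The conditioning in Lemma~\ref{L:pin} is that of Kozma, Meyerovitch, Peled and Samotij \cite{KMPS}, and Lemma~\ref{L:label} uses dependent random choice \cite{FS}.

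\section{Examples}

\begin{example}[Slow convergence]
Let $p=1/4$, so that $\la=3.81\ldots$, and let $F$ be a $4$-regular graph of order $m$. Divide $[n]$ into $m$ equal cliques indexed by $V(F)$, and allow edges only between cliques that are adjacent in $F$. The probability that $G(n,p)$ has this form is
\[
(1-p)^{(1-(4-\la)/m)N+O(n)},
\]
which exceeds the probability of having no edges at all. If $F$ has large girth, however, a small induced subgraph sees only a subforest of $F$. Such a forest has spectral radius below $2\sqrt3<\la$, and gives no gain however the cliques are weighted. So a hereditary class can exploit $F$ for as long as we wish, although its graph limits cannot.
\end{example}

\begin{example}[Many optimal graphons]
If $0<\la<1$, condition (ii) of Theorem~\ref{T3} forces $F_1,\dots,F_r$ to be null, so optimal graphons have finitely many steps. If $\la$ is a positive integer, the condition holds for any disjoint union of finite $\la$-regular graphs, with weights constant on each. This accounts for the infinite families of optimal graphons found at $p=(1-p)^{\la+1}$ for graphs with no induced $K_{1,\la+2}$; see \cite{PvdP,vdP}.
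\end{example}

\section{Some auxiliary facts}

By complementation we assume from now on that $p\le1/2$. Put $b:=-\log(1-p)$, so that $I_p(0)=b$ and $I_p(1)=(1+\la)b$. Implicit constants may depend on $p$, $\cQ$ and fixed parameters such as $k$. The same holds for $\eps>0$, which may change from line to line.

By \cite[Lemma 3.2]{HJS},
\begin{equation}\label{her}
W\in\hQ\iff\text{every graph outside $\cQ$ has induced density $0$ in $W$}.
\end{equation}
In particular the constant $p$ is not in $\hQ$, so $c_p(\cQ)>0$.

Let $\rho(F)$ denote the spectral radius of a graph $F$. If $\rho(F)\le\la$, then all degrees in $F$ are at most $\la^2$.

\begin{theorem}\label{T:spec}
Let $\la\ge0$.
\begin{enumerate}
\item \textup{(Jiang and Polyanskii \cite[Theorem 1]{JP}; see \cite{JP2} for this form.)} Among the graphs with $\rho(F)>\la$, finitely many are minimal under taking induced subgraphs if and only if $\la\notin\Lambda$.
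\item \textup{(Hoffman \cite{Hof}.)} If $\la\notin\Lambda\cup\{2\}$, then $\la$ is not a limit point of the set of spectral radii of graphs.
\end{enumerate}
\end{theorem}

A \emph{template} $T$ is a colouring of the pairs of a finite set with black, white and grey. A graph on this set \emph{fits} $T$ if it contains every black pair and no white pair. A black, white or grey \emph{clique} is a set all of whose pairs have that colour. The \emph{costs} of black, white and grey are $1+\la$, $1$ and $0$, and $\cost(T)$ is the average cost of a pair. Thus
\begin{equation}\label{fit}
\PP[G(n,p)\text{ fits }T]=2^{-b\cost(T)N}.
\end{equation}
Replacing the three colours by $1,0,p$ gives a matrix with zero diagonal, whose graphon we denote by $W_T$. We call $T$ \emph{$k$-valid} if every graph fitting a restriction of $T$ to at most $k$ vertices lies in $\cQ$.

A \emph{type} $\tau$ is a template whose vertices are also coloured, black or white. A \emph{blow-up} of $\tau$ is a template obtained by replacing each vertex by a possibly empty clique of its colour. Let $\cC(\tau)$ be the class of graphs that fit a blow-up of $\tau$. We call $\tau$ \emph{admissible} if $\cC(\tau)\subseteq\cQ$, and \emph{$k$-admissible} if this holds for the graphs with at most $k$ vertices. Both properties pass to subtypes.

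Let $K$ be the matrix of costs of $\tau$, with the costs of the vertex colours on the diagonal. For a vector $y\ge0$ write $|y|:=\sum_vy_v$, and put
\[
\Phi(y):=2|y|-y^TKy,\qquad\theta(\tau):=\max_{y\ge0}\Phi(y).
\]
By scaling, $1/\theta(\tau)$ is the minimum of $x^TKx$ over probability vectors $x$, and a maximizer $y$ satisfies $|y|=y^TKy=\theta(\tau)$. Hence a blow-up of $\tau$ with $n$ vertices has cost at least $1/\theta(\tau)-O(1/n)$.

We write $\theta(U)$ for the value of the subtype on $U$, with $\theta(\emptyset)=0$. For disjoint sets,
\begin{equation}\label{sub}
\theta(U\cup U')\le\theta(U)+\theta(U'),
\end{equation}
with equality if all pairs between $U$ and $U'$ are grey.

For a graph $F$, let $\tau_F$ be the type with black vertices whose grey pairs are the edges of $F$ and whose other pairs are white. Then $K=\bJ+\la\bI-A_F$ and
\begin{equation}\label{plain}
\Phi(y)=1-(1-|y|)^2-y^T(\la\bI-A_F)y .
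\end{equation}
By the Perron--Frobenius theorem, $\theta(\tau_F)\le1$ if and only if $\rho(F)\le\la$.

\begin{lemma}\label{L:basic}
Let $\cQ$ be hereditary.
\begin{enumerate}
\item $P_n(\cQ)\ge2^{-c_p(\cQ)N}$ for all $n$.
\item Every admissible type satisfies $\theta(\tau)\le b/c_p(\cQ)$.
\item If $\cQ^L_n$ is covered by the graphs fitting $n^{O(n)}$ templates, each of cost at least $g-O(1/n)$, then $c_p(\cQ)\ge bg$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Take $W\in\opt$ and $n$ independent uniform points of $[0,1]$. Colour a pair black where $W=1$, white where $W=0$, and grey otherwise. By \eqref{her}, almost surely every graph fitting this template is in $\cQ$. The expected cost is at most $I_p(W)/b$, so \eqref{fit} applies.

(ii) Give the vertices of $\tau$ intervals of lengths $x_v$, and replace the colours by $1,0,p$. The resulting graphon $W_{\tau,x}$ lies in $\hQ$ by \eqref{her}, and $I_p(W_{\tau,x})=b\,x^TKx$.

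(iii) Combine (i) with \eqref{fit} and a union bound.
\end{proof}

We shall repeatedly pass to a random subset, and at the end return from it.

\begin{lemma}\label{L:sample}
Fix $\ell_0$ and $\delta>0$. Let $T$ be a template on $n$ vertices in which, for each $\ell\le\ell_0$, a fraction $O(n^{-\delta})$ of the $\ell$-sets are marked. Let $s=\lfloor n^\eps\rfloor$ with $0<\eps<\delta/\ell_0$. With probability $1-o(1)$, a random $s$-set $S$ contains no marked set and satisfies $|\cost(T[S])-\cost(T)|\le s^{-1/3}$.
\end{lemma}

\begin{proof}
Use a union bound and Chebyshev's inequality; the variance of $\cost(T[S])$ is $O(1/s)$.
\end{proof}

In the next lemma matrices are identified with their graphons.

\begin{lemma}\label{L:return}
Let $A$ be a symmetric $n\times n$ matrix with entries in $[0,1]$, and let $S$ be a random $s$-subset of $[n]$, where $s\to\infty$ and $s\le n^{1/3}$. With probability $1-o(1)$, every step graphon $W$ with at most $s^{1/3}$ steps satisfies
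\[
\dcut(A,W)=O\bigl(\|A[S]-W\|_1+s^{-1/4}\bigr).
\]
\end{lemma}

\begin{proof}
We may sample with replacement. Let $d(u,v):=n^{-1}\sum_w|A_{uw}-A_{vw}|$. For nonempty $R\subseteq[n]$, partition $[n]$ into cells according to a nearest point of $R$, and let $A_R$ be the average of $A$ over products of cells. Averaging first the rows and then the columns shows that $\|A-A_R\|_1$ is at most four times the mean of $d(\cdot,R)$.

Consider the distances $d(u,v)$ for $u,v\in S$. For each $R\subseteq S$ with $|R|\le s^{1/3}$, consider also the mean of $d(\cdot,R)$, the norm $\|A-A_R\|_1$, and the relative size of each union of cells. These are $\exp(O(s^{1/3}\log s))$ averages. Condition on the sample points defining one of them. By the bounded differences inequality, it changes by more than $s^{-1/4}$ when taken over $S$ instead of $[n]$ with probability $\exp(-\Omega(s^{1/2}))$. So we may assume that none of them does.

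Let $\eta:=\|A[S]-W\|_1$. In each step of $W$ choose a point whose row error is at most the average over that step. These points give a set $R\subseteq S$ whose mean distance from the vertices of $S$, computed in $A[S]$, is at most $2\eta$. Hence $\|A-A_R\|_1$ and $\|A[S]-A_R[S]\|_1$ are $O(\eta+s^{-1/4})$. Since also $\dcut(A_R,A_R[S])=O(s^{-1/4})$, the triangle inequality completes the proof.
\end{proof}

\section{From graphs to types}

The two lemmas in this section hold for every $p$.

\begin{lemma}\label{L:pin}
For each $k\ge4$ there is $\eps>0$ such that the following holds for large $n$. Let $\cB\subseteq\cQ^L_n$ be nonempty and closed under isomorphism, with $\PP[G(n,p)\in\cB]=2^{-\beta N}$. Then there are $G\in\cB$ and numbers $w_e\in[0,1]$, indexed by the pairs of $[n]$, such that
\[
N^{-1}\sum_eI_p(w_e)\le\beta+n^{-\eps},\qquad\|A_G-w\|_\square\le n^{-\eps}.
\]
Moreover, let $T$ be black where $w_e=1$, white where $w_e=0$ and grey elsewhere. Then $T[S]$ is $k$-valid for all but a fraction $n^{-\eps}$ of the $k$-sets $S$.
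\end{lemma}

\begin{proof}
Let $G$ be $G(n,p)$ conditioned on $\cB$, with edge indicators $\xi_e$. Its law is invariant under permutations of $[n]$. Let $\cF_j$ be generated by the indicators of the pairs meeting the last $j$ vertices. The conditional Shannon entropies $h_j:=\Ent(\xi_{12}\mid\cF_j)$ are nonincreasing and lie in $[0,1]$, so we can fix $j\le\sqrt n$ with $h_j-h_{j+k}=O(n^{-1/2})$. Put $q_e:=\E[\xi_e\mid\cF_j]$. We have
\[
\sum_e\E\bigl[-q_e\log p-(1-q_e)\log(1-p)\bigr]-\beta N=\Ent(G)\le jn+\sum_e\E h(q_e),
\]
and therefore
\begin{equation}\label{meanI}
\E\Bigl[N^{-1}\sum_eI_p(q_e)\Bigr]\le\beta+O(n^{-1/2}).
\end{equation}

Let $S\subseteq[n-j]$ be a $k$-set. Let $\mu_S$ be the law of $G[S]$ given $\cF_j$, and $\nu_S$ the product of its marginals. For a pair $e\subset S$, every other pair of $S$ meets $S\setminus e$. By symmetry, the entropy of $\xi_e$ given $\cF_j$ and these other pairs is thus at least $h_{j+k}$. By the chain rule, the expected relative entropy of $\mu_S$ with respect to $\nu_S$ is at most $\binom k2(h_j-h_{j+k})$. Pinsker's inequality gives
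\begin{equation}\label{tv}
\E\,d_{\mathrm{TV}}(\mu_S,\nu_S)=O(n^{-1/4}).
\end{equation}

Let $\eta:=n^{-1/(8k^2)}$, and obtain $w$ from $q$ by rounding values below $\eta$ to $0$ and values above $1-\eta$ to $1$. A graph fitting $T[S]$ has $\nu_S$-probability at least $\eta^{k^2}=n^{-1/8}$, whereas $\mu_S$ is supported on $\cQ$. By \eqref{tv}, the expected fraction of $k$-subsets of $[n]$ that are not $k$-valid is $O(n^{-1/8})$.

The product of $\xi_e-q_e$ around a $4$-cycle in $S$ has mean zero under $\nu_S$. So \eqref{tv} also shows that the homomorphism density of $C_4$ in the matrix $\xi-q$ has expectation $O(n^{-1/4})$. By Cauchy--Schwarz this density is at least $\|\xi-q\|_\square^4$.

With probability $1-O(n^{-1/16})$, both the fraction and the density are at most $n^{-1/16}$. By \eqref{meanI}, some such outcome has $N^{-1}\sum_eI_p(q_e)\le\beta+O(n^{-1/16})$. The rounding changes each $q_e$ by at most $\eta$ and each $I_p(q_e)$ by $O(h(\eta))$.
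\end{proof}

\begin{lemma}\label{L:label}
For each $k\ge2$ there is $\eps>0$ such that the vertices of any $k$-valid template on $n$ vertices can be coloured so that all but a fraction $O(n^{-\eps})$ of the $k$-sets induce $k$-admissible types.
\end{lemma}

\begin{proof}
Let $V$ be the vertex set and let $n$ be large. As long as possible, remove a set of at least $\sqrt n$ vertices containing no black $k$-clique. Colour the removed vertices white and the others black. Then any $n^{2/3}$ black vertices contain a black $k$-clique. Any $n^{2/3}$ white vertices include $n^{1/6}$ from a single removed set, and so by Ramsey's theorem contain a $k$-set with no black pair. Call $k$-sets of these two kinds \emph{good}.

Put $t_i:=(4k)^{k+1-i}$ and $\delta_i:=1/(4t_i)$. Let $\sigma$ be a type on $[k]$, and let $\cH_1\subseteq V^k$ be the set of tuples of distinct vertices that induce $\sigma$. It suffices to show that $\sigma$ is $k$-admissible if $\cH_1$ has density at least $n^{-\delta_1}$.

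Suppose that $\cH_i\subseteq V\times V^{k-i}$ has density at least $n^{-\delta_i}$. Choose $t_i$ independent uniform elements $z\in V^{k-i}$, and let $X$ be the set of $v$ with $(v,z)\in\cH_i$ for all of them. By convexity, $\E|X|\ge n^{3/4}$. The \emph{link} of a $k$-set $S$ is $\{z:S\times\{z\}\subseteq\cH_i\}$. The expected number of $k$-subsets of $X$ whose link has density below $n^{-\delta_{i+1}}$ is at most $n^{k-t_i\delta_{i+1}}=1$. Deleting a vertex from each such subset leaves, for some outcome, at least $n^{3/4}-1$ vertices. They all have the colour of $i$ in $\sigma$, so they contain a good set $S_i$. Let $\cH_{i+1}$ be its link.

After $k$ steps we have good sets with $S_1\times\dots\times S_k\subseteq\cH_1$; in particular they are disjoint. Every member of $\cC(\sigma)$ with at most $k$ vertices fits the template on a subset of $\bigcup_iS_i$, and hence lies in $\cQ$.
\end{proof}

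\section{Nearly optimal types}

Throughout this section $\la\notin\Lambda$. By Theorem~\ref{T:spec}(i) there are integers $k_0,d_0$ such that every minimal graph with $\rho(F)>\la$ has at most $k_0$ vertices and satisfies $\rho(F)>\la+\la k_0/d_0$. Fix an integer $D>2\la(1+\la)$, and put $L:=\max(k_0,d_0,D+1)$ and $s_0:=d_0+k_0(D+1)$.

We need a local substitute for positive semidefiniteness. A \emph{test} in a template is a pair $(S,C)$ of disjoint nonempty sets, each of size at most $L$, such that $C$ contains no black pair and, for each $u\in S$, all pairs from $u$ to $C$ have the same cost $\kappa_u$. The test is \emph{passed} if
\begin{equation}\label{test}
x^TKx-2\kappa^Tx+1+\la/|C|\ge0\qquad\text{for all }x\in[0,\infty)^S,
\end{equation}
where $K$ is given the diagonal $1+\la$. A template is \emph{tame} if it passes all tests. If the matrix of $\tau_F$ is positive semidefinite, then $\tau_F$ is tame, as we see by evaluating the quadratic form at $x-\one_C/|C|$.

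Suppose that $\la>0$ and that all tests with $|C|=1$ are passed. Let $uv$ be a black pair and $w$ a third vertex. Taking $S=\{u,w\}$, $C=\{v\}$ and $x=(1,\eta)$ with $\eta\downarrow0$ gives $K_{uw}\ge K_{vw}$. By symmetry,
\begin{equation}\label{twin}
\text{if $uv$ is black, then $uw$ and $vw$ have the same colour for all $w\ne u,v$.}
\end{equation}
So the template is a blow-up of some $\tau_F$.

\begin{lemma}\label{L:peel}
Let $\tau_F$ be tame, and let $Z$ be a white clique with $|Z|\ge s_0$. Then there is $U\supseteq Z$ with $\rho(F[U])\le\la$ such that every vertex outside $U$ has fewer than $D$ white neighbours in $Z$.
\end{lemma}

\begin{proof}
Let $U$ consist of the vertices with fewer than $D$ grey neighbours in $Z$. A vertex $w\notin U$ has a set $C'$ of $D$ grey neighbours in $Z$. Suppose that it also has a set $C$ of $D$ white neighbours there. Take $S=C'\cup\{w\}$, and let $x$ equal $1/D$ on $C'$ and $1/(1+\la)$ at $w$. The left-hand side of \eqref{test} is then $2\la/D-1/(1+\la)<0$, a contradiction.

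Next let $S\subseteq U$ with $1\le|S|\le k_0$. Some set $C\subseteq Z\setminus S$ of size $d_0$ is white to all of $S$. Apply \eqref{test} to a Perron vector $x$ of $F[S]$ with $|x|=1$. This gives $(\rho(F[S])-\la)\|x\|_2^2\le\la/d_0$, so $\rho(F[S])\le\la+\la k_0/d_0$. By the choice of $k_0$ and $d_0$, it follows that $\rho(F[U])\le\la$.
\end{proof}

\begin{lemma}\label{L:finite}
For every real $t$, only finitely many types are minimal, under taking subtypes, with $\theta(\tau)>t$.
\end{lemma}

\begin{proof}
For $t<0$ only the empty type is minimal. Let $t\ge0$. By induction, there are $M$ and $\gamma>0$ such that the minimal types for $t-1$ have at most $M$ vertices and value at least $t-1+\gamma$. Let $\tau$ be minimal for $t$, with vertex set $V$. We must bound $|V|$.

Every maximizer $y$ of $\Phi$ has full support. Hence $Ky=\one$ and $K$ is positive semidefinite. If $Kz=0$ with $z\ne0$, then $\one^Tz=y^TKz=0$. So $\Phi$ would be constant on the line through $y$ in direction $z$, which meets the boundary of the orthant. Thus $K$ is positive definite, and in particular its off-diagonal entries are $0$ or $1$.

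Suppose first that $K_{uu}=1$ for some $u$, and let $U:=\{v:K_{uv}=1\}$. For $y\ge0$ supported on $U$, Cauchy--Schwarz gives $|y|^2=(Ky)_u^2\le y^TKy$. So $\theta(U)\le1$, and by \eqref{sub} there is $S\subseteq V\setminus U$ with $|S|\le M$ and $\theta(S)>t-1$. As $u$ is grey to $S$, we get $\theta(S\cup\{u\})>t$. Hence $|V|\le M+1$.

Otherwise $\tau=\tau_F$ for some $F$, and $\tau$ is tame. A grey clique of size $m$ has value $m/(1+\la)$, so by minimality grey cliques have bounded size. A white clique of size $m$ has value $m/(m+\la)$; fix $m$ for which this exceeds $1-\gamma$. If $|V|$ is large, Ramsey's theorem gives a white clique $Z$ of size $s_0+DM+m$. The set $U$ in Lemma~\ref{L:peel} has $\theta(U)\le1$, so there is $S\subseteq V\setminus U$ with $|S|\le M$ and $\theta(S)\ge t-1+\gamma$. Some $m$ vertices of $Z$ are grey to all of $S$, and together with $S$ they have value greater than $t$. Hence $|V|\le M+m$.
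\end{proof}

Now fix $\cQ$ and put $\theta_0:=b/c_p(\cQ)$.

\begin{corollary}\label{C:k}
There is $k_1\ge4$ such that every $k_1$-admissible type satisfies $\theta(\tau)\le\theta_0$.
\end{corollary}

\begin{proof}
By Lemma~\ref{L:basic}(ii), none of the finitely many minimal types with $\theta>\theta_0$ is admissible. Choose $k_1$ so that none is $k_1$-admissible.
\end{proof}

The remaining two lemmas are needed only for Theorem~\ref{T2}.

\begin{lemma}\label{L:tests}
Let $\tau$ be a type whose uniform probability vector $\pi$ satisfies $\pi^TK\pi\le1/\theta(\tau)+\delta$. Fix $\ell,d\le L$. Assume that $d=1$, or that the black pairs form disjoint cliques. Then only a fraction $O(\delta^{1/4})$ of the pairs $(S,C)$ with $|S|=\ell$ and $|C|=d$ are failed tests.
\end{lemma}

\begin{proof}
The matrix $B:=K-\bJ/\theta(\tau)$ has bounded entries, satisfies $y^TBy\ge0$ for $y\ge0$, and has $\pi^TB\pi\le\delta$. Adding weight $\sqrt\delta$ to $\pi$ at $v$ shows that $(B\pi)_v\ge-O(\sqrt\delta)$ for every $v$. The mean of $(B\pi)_v$ is at most $\delta$, so all but a fraction $O(\delta^{1/4})$ of the vertices satisfy $|(B\pi)_v|\le\delta^{1/4}$. We need only consider sets of such vertices.

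Fix $S$ and $\kappa$ for which \eqref{test} fails with $|C|=d$. There are finitely many colour patterns, so there is a bounded $x\ge0$ for which the left-hand side is at most $-\gamma$, where $\gamma>0$ is a constant. Suppose that a fraction $\eta>0$ of all $d$-sets $C$ form a test with this $S$ and $\kappa$. Let $\nu$ be the law of a random vertex of a random such $C$. Then $\eta\nu\le\pi$. Also $\nu^TK\nu\le1+\la/d$: this is trivial for $d=1$, and otherwise $\nu$ gives mass at most $1/d$ to each black clique.

Thus $z:=x-\nu$ satisfies $z^TBz\le z^TKz\le-\gamma$. Since $\pi+\eta z\ge0$,
\[
0\le(\pi+\eta z)^TB(\pi+\eta z)\le\delta+O(\eta\delta^{1/4})-\gamma\eta^2 ,
\]
and so $\eta=O(\delta^{1/4})$.
\end{proof}

\begin{lemma}\label{L:round}
Suppose that $\la\notin\Lambda\cup\{0,2\}$. There are $k\ge k_1$ and $\eps>0$ such that the following holds for all small $\delta>0$. If $T$ is a tame $k$-valid template on $s\ge1/\delta$ vertices with $\cost(T)\le1/\theta_0+\delta$, then $\|W_T-W\|_1\le\delta^\eps$ for some $W\in\opt$ with at most $s^{1/3}$ steps.
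\end{lemma}

\begin{proof}
Call a connected graph $F$ \emph{critical} if $\rho(F)=\la$. Deleting a vertex with the smallest Perron coordinate from a critical graph leaves spectral radius in $[\la(1-2/|F|),\la)$. By Theorem~\ref{T:spec}(ii) there are therefore finitely many critical graphs. Using that theorem again for the other components, we find $\gamma>0$ such that
\begin{equation}\label{gap}
\text{if $\rho(F)\le\la$, then $\la\bI-A_F$ has no eigenvalue in $(0,\gamma)$.}
\end{equation}

\emph{Step 1: the choice of $k$.}
Let $m$ be the order of a graph outside $\cQ$, and let $R(\cdot,\cdot)$ denote Ramsey numbers. Put $s_{m+1}:=s_0$ and
\[
s_i:=s_0+k_1+D\bigl(R(s_{i+1},m)+k_1m\bigr)\quad(i=m,\dots,1),\qquad M:=R(s_1,m).
\]
A \emph{block} is a type $\tau_F$, with $F$ a disjoint union of critical graphs, to which one white vertex may be added by white pairs. A \emph{standard} type consists of a type with at most $M$ vertices and fewer than $m$ blocks, with all pairs between these parts grey.

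Apart from finitely many choices, a standard type is described by a vector of multiplicities of fixed length, and decreasing the vector gives a subtype. Every subset of $\mathbb N^d$ has finitely many minimal elements (Dickson's lemma). So we can choose $k\ge\max(k_1,m)$ such that every $k$-admissible standard type is admissible.

\emph{Step 2: a partition.}
By \eqref{twin}, $T$ is a blow-up of a tame type $\tau_F$, whose vertices we call \emph{classes}. Give a class with $n_v\ge1$ elements the weight $y_v:=\theta_0n_v/s$. Then $\Phi(y)\ge\theta_0-O(\delta)$. By validity there is no grey clique of size $m$.

For $i=1,2,\dots,m$, as long as the remaining classes contain a white clique $Z_i$ of size $s_i$, apply Lemma~\ref{L:peel} to the remaining classes and remove the resulting set $U_i$. Suppose that this is done $r$ times and leaves $U_0$. Working backwards from $i=r$, we can choose $k_1$-sets $Z_i'\subseteq Z_i$ that are grey to each other. Hence $r<m$, and so $|U_0|<R(s_{r+1},m)\le M$. By the choice of the $s_i$, the sets $Z_i'$ can be taken grey to $U_0$ as well.

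Let $U_0'$ consist of the classes in $U_0$ with at least $k_1$ elements. The sets $Z_i'$ show that adding $r$ white vertices to $U_0'$, with all new pairs grey, gives a $k_1$-admissible type. Thus $\theta(U_0')\le\theta_0-r$.

Write $y^i$ for the restriction of $y$ to $U_i$, and $Y$ for the sum of $y_uy_v$ over ordered white pairs between different sets $U_i$. Then $\Phi(y)=\sum_{i=0}^r\Phi(y^i)-Y$, where $\Phi(y^0)\le\theta_0-r+O(\delta)$ and $\Phi(y^i)\le1$ for $i\ge1$. Put $\eta:=\delta^{1/4}$. Using \eqref{plain}, we conclude that for $1\le i\le r$,
\begin{equation}\label{tight}
\begin{gathered}
\Phi(y^0)=\theta_0-r+O(\eta^4),\qquad Y=O(\eta^4),\\
|y^i|=1+O(\eta^2),\qquad (y^i)^T(\la\bI-A_{F[U_i]})y^i=O(\eta^4).
\end{gathered}
\end{equation}

\emph{Step 3: exact weights.}
Let $U_0''\subseteq U_0'$ consist of the classes in $U_0$ of weight at least $\eta$. The restriction of $y$ to $U_0''$ has $\Phi\ge\theta_0-r-O(\eta)$. As there are finitely many types of order at most $M$, we get $\theta(U_0'')=\theta_0-r$ for small $\delta$.

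We use the \L ojasiewicz inequality \cite[Corollary 2.6.7]{BCR}: if $f_1,f_2$ are continuous semialgebraic functions on a compact semialgebraic set and $f_2$ vanishes wherever $f_1$ does, then $|f_2|=O(|f_1|^\eps)$. Applied to $\theta(U_0'')-\Phi$ and the distance to the set of maximizers, it gives a maximizer $z^0$ of $\Phi$ on $U_0''$ within $O(\eta^\eps)$ of the restriction of $y$.

For $i\ge1$, let $\bar y^i$ be the orthogonal projection of $y^i$ onto the kernel of $\la\bI-A_{F[U_i]}$. It is a nonnegative multiple of the Perron vector on each critical component, and zero elsewhere. By \eqref{gap} and \eqref{tight}, $\|y^i-\bar y^i\|_2=O(\eta^2)$. Call a component of $F[U_i]$, and its classes, \emph{heavy} if its $\bar y^i$-weight is at least $\eta$. Call the other classes of $U_i$ \emph{light}. There are $O(1/\eta)$ heavy classes, each has $y_v=\Omega(\eta)$, and on them $y^i$ and $\bar y^i$ differ by $O(\eta)$ in total. Each light class has $y_v=O(\eta)$.

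Form a standard type $\sigma$ with weights $z$ as follows. Keep $U_0''$ with the weights $z^0$ and the heavy classes with the weights $\bar y^i$. If the light classes of $U_i$ have total $y$-weight at least $\sqrt\eta$, replace them by a white vertex, weighted so that the block has weight $1$. Otherwise discard them and rescale the block to weight $1$. Each block contributes $1$ to $\Phi$, so $\Phi(z)=\theta_0$.

\emph{Step 4: admissibility.}
Retained classes have weight $\Omega(\eta)$, and hence at least $k$ elements. Since $Y=O(\eta^4)$, retained classes in different sets $U_i$ are joined by grey pairs.

Fix at most $k$ retained classes. For each white vertex of $\sigma$, choose $k$ of the corresponding light classes independently, with probabilities proportional to $y$. Two choices coincide with probability $O(\sqrt\eta)$. A white pair between different sets $U_i$ occurs among the fixed and chosen classes with probability $O(Y/\eta^2)$. So some choice avoids both. Pairs of distinct classes are never black, and it follows that every member of $\cC(\sigma)$ with at most $k$ vertices fits a restriction of $T$.

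Thus $\sigma$ is $k$-admissible, and hence admissible by Step 1. By Lemma~\ref{L:basic}(ii), $z$ maximizes $\Phi$ on $\sigma$, so $W:=W_{\sigma,z/\theta_0}$ belongs to $\opt$. It has $O(1/\eta)=O(s^{1/4})$ steps.

In passing from $T$ to $\sigma$ we changed the weights by $O(\eta^\eps)$ in total. We recoloured the pairs counted by $Y$, and the black and grey pairs within the light part of each $U_i$. The latter have weight $O(\eta)$, because $F[U_i]$ has bounded degree. Arranging the steps of $W$ suitably, we get $\|W_T-W\|_1\le\delta^\eps$.
\end{proof}

\section{Proofs of Theorems \ref{T1} and \ref{T2}}

\begin{proof}[Proof of Theorem~\ref{T1}(i)]
Take $k\ge k_1$, and apply Lemma~\ref{L:pin} to any set $\cB$ as there, obtaining $G$, $w$ and $T$. Choose successive random subsets $[n]\supseteq S_1\supseteq S_2$, the size of each being a sufficiently small fixed power of the size of the preceding one.

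With probability $1-o(1)$ the following hold. By Lemma~\ref{L:sample}, $T[S_1]$ is $k$-valid. After colouring its vertices by Lemma~\ref{L:label}, Lemma~\ref{L:sample} shows that all $k$-subsets of $S_2$ induce $k$-admissible types, so $S_2$ itself does. Finally $\cost(T[S_2])=\cost(T)+O(n^{-\eps})$.

Corollary~\ref{C:k} now gives $\cost(T)\ge1/\theta_0-O(n^{-\eps})$. Hence
\begin{equation}\label{chain}
c_p(\cQ)-O(n^{-\eps})\le b\cost(T)\le b\cost(T)+N^{-1}\sum_{e\text{ grey}}I_p(w_e)\le\beta+n^{-\eps}.
\end{equation}
With $\cB=\cQ^L_n$ this is the upper bound on $P_n(\cQ)$. The lower bound is Lemma~\ref{L:basic}(i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}(i)]
Run the preceding argument with $k$ from Lemma~\ref{L:round}, and suppose that $\beta N\le c_p(\cQ)N+n^{3/2}$. By \eqref{chain}, $\cost(T)\le1/\theta_0+O(n^{-\eps})$. Since $I_p(x)\ge(x-p)^2$, \eqref{chain} also gives $\|w-W_T\|_1=O(n^{-\eps})$. So $\dcut(G,W_T)=O(n^{-\eps})$.

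Continue the random chain with $S_2\supseteq S_3\supseteq S_4$, using Lemma~\ref{L:sample} each time. With probability $1-o(1)$, these sets induce $k$-admissible types of cost at most $1/\theta_0+O(n^{-\eps})$. By Corollary~\ref{C:k}, they satisfy the first hypothesis of Lemma~\ref{L:tests} with $\delta=O(n^{-\eps})$. Applying that lemma to $S_2$ with $d=1$, we find that $T[S_3]$ passes all tests with $|C|=1$, so its black pairs form disjoint cliques. Applying it to $S_3$ with all $d\le L$, we find that $T[S_4]$ is tame. Both statements hold with probability $1-o(1)$.

By Lemma~\ref{L:round}, $W_{T[S_4]}$ is within $n^{-\eps}$ in $L^1$ of a member of $\opt$ with at most $|S_4|^{1/3}$ steps. As $S_4$ is a uniformly random subset of $[n]$ of its size, Lemma~\ref{L:return} gives $\dcut(W_T,\opt)=O(n^{-\eps})$.

Thus there is $\eps_0>0$, independent of $\cB$, such that for large $n$ the set $\cB$ contains a graph within $n^{-\eps_0}$ of $\opt$. The graphs in $\cQ^L_n$ that are further away must therefore have total probability below $2^{-c_p(\cQ)N-n^{3/2}}$. By Lemma~\ref{L:basic}(i) this is at most $2^{-n^{3/2}}P_n(\cQ)$.
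\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}(ii)]
Let $\cR$ be the union of the classes $\cC(\tau_F)$ with $\rho(F)\le\la$. These $F$ have bounded degree, so their types have $n^{O(n)}$ blow-ups on $[n]$ altogether. By \eqref{plain} and Lemma~\ref{L:basic}(iii), $c_p(\cR)\ge b$.

By Theorem~\ref{T:spec}(i) there are minimal graphs $F_1,F_2,\dots$ with $\rho(F_j)>\la$ and $|F_j|\to\infty$. Put $\delta_j:=b-b/\theta(\tau_{F_j})>0$. Choose $n_1<n_2<\cdots$ so that $\omega_n\le\delta_j$ for $n\ge n_j$, and let
\[
\cQ:=\bigcup_{j\ge1}\{G\in\cC(\tau_{F_j}):|G|<n_{j+1}\}.
\]
This class is hereditary. By minimality of $F_j$, a graph $H\notin\cR$ is not in $\cC(\tau_{F_j})$ once $|F_j|>|H|$. So $H$ is not an induced subgraph of any sufficiently large member of $\cQ$. By \eqref{her}, $\hQ\subseteq\widehat\cR$, and hence $c_p(\cQ)\ge b$.

For $n_j\le n<n_{j+1}$, Lemma~\ref{L:basic}(i) and (ii), applied to $\cC(\tau_{F_j})$, give
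\begin{equation}\label{slow}
P_n(\cQ)\ge2^{-(b-\delta_j)N}\ge2^{-(c_p(\cQ)-\omega_n)N},
\end{equation}
as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}(ii)]
First let $\la\in\Lambda$, and use the preceding construction. By lower semicontinuity and compactness, there is $\gamma_j>0$ such that $I_p\ge b-\delta_j/3$ on the closed $\gamma_j$-neighbourhood of $\widehat\cR$. The upper bound of \cite{CV} states that the graphon of $G(n,p)$ lies in a closed set $A$ with probability at most $2^{-N\min_AI_p+o(n^2)}$. So we may choose $n_j$ such that, for all $n\ge n_j$, we also have $\omega_n\le\gamma_j$ and
\[
\PP\bigl[\dcut(G(n,p),\widehat\cR)\le\gamma_j\bigr]\le n^{-1}2^{-(b-\delta_j)N}.
\]
Since $\opt\subseteq\widehat\cR$, the claim follows from \eqref{slow}.

Now let $\la\in\{0,2\}$. For $j\ge5$ let $\sigma_j$ be the type $\tau_{C_j}$ of the $j$-cycle, with its grey pairs recoloured black if $\la=0$. In both cases $\theta(\sigma_j)=1$, and the uniform weights are optimal. Let $W_j$ be the corresponding graphon.

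Let $\cP$ be the union of $\cC(\tau_F)$ over all paths $F$. A connected member of $\cP$ is covered by two cliques or has a clique cutset, so $C_j\notin\cP$. Since $C_j$ has positive induced density in $W_j$, we have $\gamma_j:=\dcut(W_j,\widehat\cP)>0$.

Put $n_4:=4$, and recursively choose large multiples $n_j$ of $j$, with $\omega_{n_j}<\gamma_j/2$. Take the balanced blow-up of $\sigma_j$ on $n_j$ vertices. Inside one of its cliques place a graph $H_j$ with girth greater than $n_{j-1}$ and $\lceil n_j\log^2n_j\rceil$ edges; such a graph exists for large $n_j$ by the deletion method. Recolour its edges grey and call the result $T_j$. Let $\cQ$ consist of all graphs isomorphic to induced subgraphs of graphs fitting some $T_j$.

Let $H\notin\cP$ and $j>|H|$. Every induced copy of $H$ in a graph fitting $T_j$ contains both ends of an edge of $H_j$. As $H_j$ has no $4$-cycle, any $s$ vertices span $O(s^{3/2})$ of its edges. Hence $\hQ\subseteq\widehat\cP$ by \eqref{her}.

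Take $n=n_j$. The probability of fitting $T_j$ is at least $2^{-bN+bn\log^2n}$. A member of $\cQ^L_n$ arising from $T_i$ with $i>j$ fits a blow-up of $\sigma_i$ in which a forest has been recoloured grey. There are $n^{O(n)}$ such templates altogether, so these graphs have total probability at most $2^{-bN+O(n\log n)}$. Thus, with probability tending to $1$, $G_n$ fits a relabelling of $T_j$.

Given that $G(n,p)$ fits $T_j$, its grey pairs are independent. By Hoeffding's inequality it is then further than $\gamma_j/2$ from $W_j$ with probability at most $1/(n\cdot n!)$, provided that $n_j$ was chosen large enough. Summing over relabellings, we see that $\dcut(G_n,\opt)\ge\gamma_j/2>\omega_n$ with probability tending to $1$ as $j\to\infty$.
\end{proof}

\section{Proof of Theorem \ref{T3}}

\begin{lemma}\label{L:gram}
Let $p<1/2$, $W\in\opt$ and $g:=c_p(\cQ)/b$. Then $W\in\{1,0,p\}$ almost everywhere. Let $K$ be obtained by replacing these values by $1+\la,1,0$. Up to null sets, there are a finite or countable partition of $[0,1]$ into sets $B_i$ of measures $x_i>0$, and distinct vectors $v_i\in\ell^2$, such that $K=\ip{v_i}{v_j}$ on $B_i\times B_j$ and $\sum_jx_j\ip{v_i}{v_j}=g$ for all $i$.
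\end{lemma}

\begin{proof}
By \eqref{her}, replacing all values of $W$ in $(0,1)$ by $p$ keeps it in $\hQ$. This proves the first claim, and so $\iint K=g$.

By \eqref{her} again, we stay in $\hQ$ if Lebesgue measure is replaced by a probability measure with bounded density. So $\iint(K(x,y)-g)f(x)f(y)\ge0$ for all bounded $f\ge0$, with equality at $f=1$. Perturbing $f=1$ shows that $\int K(x,y)\,dy=g$ almost everywhere, and that $K-g$, and hence $K$, is positive semidefinite.

The compression of $K$ to the step functions on any dyadic partition has trace at most $1+\la$. Thus $K$ is of trace class, and its spectral expansion gives a measurable $v:[0,1]\to\ell^2$ with $K(x,y)=\ip{v(x)}{v(y)}$ almost everywhere. By continuity, any two points in the support of the law of $v$, equal or not, have inner product in $\{0,1,1+\la\}$. Their distances therefore take finitely many values. So the support is discrete and countable, and consists of atoms.
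\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
Let $W\in\opt$, and use Lemma~\ref{L:gram}. Put $y_i:=x_i/g$ and $z:=\sum_iy_iv_i$, so that $\ip z{v_i}=1$ for all $i$. Then $\|v_i\|^2\in\{1,1+\la\}$, and $\ip{v_i}{v_j}\in\{0,1\}$ for $i\ne j$.

Let $\mathcal U$ consist of the unit vectors among the $v_i$ and the weak limits of sequences of distinct $v_i$. Passing to limits, we find for all $u,u'\in\mathcal U$ and all $i$ that $\ip uz=1$ and $\ip u{v_i},\ip u{u'}\in\{0,1\}$. Thus $\mathcal U$ is orthonormal. By Bessel's inequality it is finite, say $\mathcal U=\{u_1,\dots,u_r\}$. Let $V_j:=\{i:\ip{u_j}{v_i}=1\}$, and let $V_0$ be the set of remaining indices. The set $V_0$ is finite, since otherwise it would give a weak limit in $\mathcal U$ orthogonal to $\mathcal U$.

Fix $j\ge1$ and put $z_j:=\sum_{i\in V_j}y_iv_i$. Then $\ip{z_j}{u_j}=\sum_{i\in V_j}y_i=\ip z{u_j}=1$, so $\|z_j\|\ge1$. On the other hand,
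\[
1=\ip{z_j}z=\|z_j\|^2+\sum_{i\in V_j,\ i'\notin V_j}y_iy_{i'}\ip{v_i}{v_{i'}},
\]
and all terms are nonnegative. Hence $z_j=u_j$, and $\ip{v_i}{v_{i'}}=0$ for $i\in V_j$ and $i'\notin V_j$. Since the $z_j$ are orthogonal, the sets $V_j$ are disjoint.

Put $X_j:=\bigcup_{i\in V_j}B_i$. We have shown that $W=p$ between different sets $X_j$, and that $X_j$ has measure $g$ for $j\ge1$. The only possible unit vector indexed by $V_j$ is $u_j$, and $W=0$ between its step and $X_j$. No unit vector is indexed by $V_0$. Let $F_j$ be the graph on $\{i\in V_j:\|v_i\|^2=1+\la\}$ in which orthogonal vectors are adjacent. Conditions (i) and (ii) now follow from Lemma~\ref{L:gram}.

Conversely, let $W$ have the stated form. Its cost kernel has all row integrals equal to $g$, so $I_p(W)=bg$. Let $\cQ$ be the union of $\cC(\tau)$ over the types $\tau$ formed by finitely many steps of $W$. Then $W\in\hQ$. For $i\ge1$ and a finitely supported vector $f$ on $V(F_i)$, condition (ii) gives
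\[
2\sum_{uv\in E(F_i)}f_uf_v\le\sum_{uv\in E(F_i)}\Bigl(\frac{x_v}{x_u}f_u^2+\frac{x_u}{x_v}f_v^2\Bigr)=\la\sum_vf_v^2 .
\]
So $F_i$ has bounded degree, and the part of $\tau$ in $X_i$ has value at most $1$. By (i), $\Phi$ is concave on $\tau_{F_0}$ and stationary at $x/g$, so $\theta(\tau_{F_0})=(1-rg)/g$. Now \eqref{sub} gives $\theta(\tau)\le1/g$. These types have $n^{O(n)}$ blow-ups on $[n]$ altogether, so $c_p(\cQ)\ge bg$ by Lemma~\ref{L:basic}(iii). Therefore $W\in\opt$.
\end{proof}

\end{document}
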